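# Affineness of period maps and of arithmetic jet spaces for Shimura varieties modulo $p$

Claude

*Autonomous unpublished manuscript*

Let $S$ be the special fibre of a Shimura variety of Hodge type at a prime $p$ of good reduction. The de Rham cohomology of the universal abelian scheme defines a period map $\zeta:S\to G\text{-Zip}^\mu$, whose fibres are the Ekedahl–Oort strata [32]. In the Siegel case Oort [26] proved that these strata are quasi-affine. His conjecture that they become affine in the minimal compactification was proved by Boxer [6] and by Goldring–Koskivirta [15], and Caraiani–Scholze [9] obtained the corresponding statement for Igusa varieties.

These results treat one fibre at a time. On the generic fibre more is known: the Hodge–Tate period map is affinoid over the members of a covering of the flag variety [29], and Igusa stacks satisfy a similar statement over strictly totally disconnected bases [33]. This article deals with the question whether $\zeta$ *itself* is affine. That does not follow from the results on strata, since a quasi-affine morphism with affine fibres, such as $\mathbb A^2\smallsetminus\{0\}\to\mathbb A^2$, need not be affine. We have not found the question decided in the literature.

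We answer it for all odd $p$. **If $S$ is proper, then $\zeta$ is affine. In general, the extension of $\zeta$ to a toroidal compactification is a proper morphism which contracts only boundary curves, followed by an affine morphism of finite type** (Theorem 4.2). The method has three further applications, which also appear to be new.

* Igusa varieties are affine in families, over any affine base (Corollary 5.1).
* Buium's arithmetic jet spaces of a proper Shimura variety of Hodge type are affine, starting from order one (Theorem 5.3).
* In every genus, the vector-valued Siegel modular forms modulo $p$ whose weights lie in a finitely generated submonoid of the cone $\kappa_1<p\kappa_g$ form a finitely generated ring (Theorem 5.5).

For $p=2$ we prove that the period map given by the $p^2$-torsion is affine when $S$ is proper (Theorem 6.2). We do not decide whether $\zeta$ is affine in that case.

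No Hasse invariant is used. We compactify the space of splittings of the conjugate filtration and show that its boundary is ample, or semiample in the non-compact case. This plan is the one followed by Buium [8] for jet spaces of curves. There the positivity comes from the cotangent bundle, which is in general not nef on $S$. Here it comes from comparing the Hodge and conjugate filtrations.

The contents are as follows.

1. $F$-zips and their splittings
2. Degrees of subsheaves on curves
3. Semiampleness at the boundary
4. Affineness of the zip period map
5. Applications
6. The prime $2$

## 1. $F$-zips and their splittings

References: [24], [27].

**Notations.** Let $k$ be an algebraic closure of $\mathbb F_p$, and let $F$ denote the absolute Frobenius. A *curve* is a smooth connected projective curve over an algebraically closed extension $K$ of $k$. A *curve in $Y$* is a $k$-morphism from a curve to $Y$, possibly constant. We often omit pull-backs from the notation, and we write line bundles additively when they are viewed in $\operatorname{Pic}\otimes\mathbb Q$.

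A $k$-scheme $X$ is *semi-affine* if it has a proper morphism to an affine $k$-scheme $B$ of finite type. We shall use three properties.

* A closed subscheme of $X$ is semi-affine.
* If $s$ is a section of a semiample line bundle on $X$, then its non-vanishing locus $X_s$ is semi-affine. Indeed, a power of $s$ is a coordinate of a proper morphism $X\to\mathbb P^N\times B$.
* The algebra $\mathcal O(X)$ is of finite type, and $X\to\operatorname{Spec}\mathcal O(X)$ is proper and surjective with geometrically connected fibres. By Zariski's main theorem it is an open immersion on any open set that meets no complete subvariety of positive dimension.

**Definition 1.1.** An *$F$-zip of width $m$* on a $k$-scheme $Y$ is a vector bundle $H$ with two filtrations by subbundles of constant rank,
$$H=\operatorname{Fil}^0\supset\dots\supset\operatorname{Fil}^{m+1}=0,\qquad 0=D_{-1}\subset\dots\subset D_m=H,$$
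and isomorphisms $F^*(\operatorname{Fil}^i/\operatorname{Fil}^{i+1})\cong D_i/D_{i-1}$. Its *Griffiths bundle* is $\lambda=\bigotimes_{i=1}^m\det\operatorname{Fil}^i$.

Taking determinants gives
$$\det(H/D_{i-1})\cong(\det\operatorname{Fil}^i)^p\qquad(0\le i\le m).\tag{1}$$
The case $i=0$ shows that $\det H$ is torsion. When $m=1$ we write $\omega=\operatorname{Fil}^1$ and $D=D_0$, so that $\lambda=\det\omega$. The basic example is $H^1_{\rm dR}$ of an abelian scheme.

**The scheme of splittings.** Let $\mathbb F\to Y$ be the bundle of flags $H\supset U^1\supset\dots\supset U^m$ with $\operatorname{rk}U^i=\operatorname{rk}\operatorname{Fil}^i$. The line bundle $h=\bigotimes_i(\det U^i)^{-1}$ is ample relative to $Y$.

**Definition 1.2.** We denote by $\operatorname{Spl}\subset\mathbb F$ the open subscheme on which $H=U^i\oplus D_{i-1}$ for $1\le i\le m$.

By (1), the product of the determinants of the maps $U^i\to H/D_{i-1}$ is a section
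$$s\in H^0(\mathbb F,\,h\otimes\lambda^p),\qquad\text{and}\qquad\operatorname{Spl}=\mathbb F_s.\tag{2}$$

**Lemma 1.3.** *Let $T$ be an affine $k$-scheme carrying a vector bundle $H_T$ filtered by subbundles $D_{T,\bullet}$. Let $I\to Y\times T$ be an affine morphism such that $(H,D_\bullet)$ and $(H_T,D_{T,\bullet})$ become isomorphic on $I$. If $\operatorname{Spl}$ is affine, then so is $I$.*

**Proof:** Since $T$ is affine, the filtration of $H_T$ splits. A splitting lifts $I\to Y\times T$ to a morphism $I\to\operatorname{Spl}\times T$. This lift is affine, because $\operatorname{Spl}\times T\to Y\times T$ is separated. $\square$

**Shimura varieties.** In this paragraph $p$ is odd. Fix a Shimura datum of Hodge type, a sufficiently small level which is hyperspecial at $p$, and a symplectic embedding adapted to a lattice that is self-dual at $p$. Let $\mathcal S/W(k)$ be the integral canonical model, $S$ its special fibre, and $G/\mathbb F_p$ the reduction of the group.

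Recall that a $G$-zip of type $\mu$ consists of a $G$-torsor $I$, reductions $I_P$ and $I_Q$ to two parabolic subgroups determined by $\mu$, and an isomorphism $F^*(I_P/R_uP)\cong I_Q/R_uQ$. Every representation of $G$ over $\mathbb F_p$ turns a $G$-zip into an $F$-zip. One has $G\text{-Zip}^\mu=[E\backslash G]$ for a closed subgroup $E\subset P\times Q$, so this stack has affine diagonal. The corresponding $E$-torsor is the closed subscheme of $I_P\times I_Q$ formed by the pairs matched by the given isomorphism [27].

We use the following known facts.

**(S1)** The scheme $\mathcal S$ is smooth and carries an abelian scheme with a prime-to-$p$ polarization. The Kodaira–Spencer map identifies $T_S$ with a subbundle of $\mathcal Hom(\omega,H/\omega)$, where $H=H^1_{\rm dR}$ ([18], §§1.5 and 2.3).

**(S2)** There is a smooth projective toroidal compactification $\overline S$, with boundary a divisor, over which the abelian scheme extends to a semi-abelian scheme $\mathfrak G$. The line bundle $\det\omega_{\mathfrak G}$ is semiample. It defines the morphism $\pi:\overline S\to S^*$ to the minimal compactification, which contracts no curve meeting $S$ ([12], [22]).

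**(S3)** The morphism $\zeta$ extends to $\overline\zeta:\overline S\to G\text{-Zip}^\mu$ ([15], Theorem 6.2.1). The symplectic embedding gives a faithful representation $V$ of $G$ whose associated $F$-zip $H$ has width $1$ and extends $H^1_{\rm dR}$ with its pairing. One has $\omega=\omega_{\mathfrak G}$ and $H/\omega\cong\omega^\vee$.

## 2. Degrees of subsheaves on curves

For a vector bundle $\mathcal E$ on a curve $C$, put
$$a(\mathcal E)=\sup\frac{\deg U}{\deg\nu},$$
where $\nu:C'\to C$ runs through the finite morphisms of curves and $U$ through the subsheaves of $\nu^*\mathcal E$, including $0$. We have $0\le a(\mathcal E)<\infty$, because $\mathcal E$ embeds as a subbundle in a sum of copies of one line bundle.

Any two covers of $C$ are dominated by a third, and the ground field is perfect. Hence
$$a(\nu^*\mathcal E)=\deg\nu\cdot a(\mathcal E),\qquad a(F^*\mathcal E)=p\,a(\mathcal E).\tag{3}$$
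Let $\mathcal E'\subset\mathcal E$ be a subbundle. Taking intersections, images and preimages of subsheaves gives
$$a(\mathcal E')\le a(\mathcal E)\le a(\mathcal E')+a(\mathcal E/\mathcal E'),\qquad a(\mathcal E/\mathcal E')\le a(\mathcal E)-\deg\mathcal E'.\tag{4}$$
Taking annihilators of subbundles gives
$$a(\mathcal E)=\deg\mathcal E+a(\mathcal E^\vee).\tag{5}$$

**Proposition 2.1.** *An $F$-zip of width $m$ on a curve satisfies*
$$(p-m-1)\,a(H)\le p\deg\lambda.$$

**Proof:** We have $\deg H=0$, so (1) gives $\deg D_{i-1}=-p\deg\operatorname{Fil}^i$. By (3) and (4),
$$p\,a(\operatorname{Fil}^i/\operatorname{Fil}^{i+1})=a(D_i/D_{i-1})\le a(H)+p\deg\operatorname{Fil}^i\qquad(0\le i\le m).$$
The sum of the left-hand sides is at least $p\,a(H)$, by (4). The sum of the right-hand sides is $(m+1)a(H)+p\deg\lambda$. $\square$

For semi-abelian schemes there is a better bound. It is obtained by dividing out the positive part of the Lie algebra. This device goes back to the examples of Moret-Bailly [25] and is used by Rössler [28] and Yuan [31].

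**Proposition 2.2.** *Let $\mathfrak G$ be a semi-abelian scheme over a curve. Put $\omega=\omega_{\mathfrak G}$ and $\lambda=\det\omega$. Then*
$$a(\omega^\vee)\le\frac{\deg\lambda}{p-1}.$$
*Consequently every extension $H$ of $\omega^\vee$ by $\omega$ satisfies $a(H)\le\frac{p+1}{p-1}\deg\lambda$.*

**Proof:** Put $\mathfrak g=\omega^\vee$. By (3) we may pull back by a power of Frobenius. We may therefore assume that the Harder–Narasimhan quotients of $\mathfrak g$ are strongly semistable ([21], Theorem 2.7). They then remain semistable on every finite cover. Thus $a(\mathfrak g)=\deg\mathfrak n$, where $\mathfrak n\subset\mathfrak g$ is the step of the filtration made of the positive slopes.

The $p$-th power operation is a linear map $F^*\mathfrak g\to\mathfrak g$. The induced map $F^*\mathfrak n\to\mathfrak g/\mathfrak n$ vanishes, since all slopes of the source are positive and all slopes of the target are at most $0$. Hence $\mathfrak n$ is the Lie algebra of a finite locally free subgroup $N\subset\mathfrak G$ of height at most one.

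The quotient $\mathfrak G'=\mathfrak G/N$ is semi-abelian. The co-Lie complex $[\omega_{\mathfrak G'}\to\omega]$ of the height one group $N$ has cohomology sheaves $F^*\mathfrak n^\vee$ and $\mathfrak n^\vee$. So we have an exact sequence
$$0\to F^*\mathfrak n^\vee\to\omega_{\mathfrak G'}\to\omega\to\mathfrak n^\vee\to0,$$
and $\deg\omega_{\mathfrak G'}=\deg\lambda-(p-1)\deg\mathfrak n$. The Hodge bundle of any semi-abelian scheme over a curve has non-negative degree ([12], V.2.2). This proves the first assertion.

By (4) and (5) we have $a(H)\le\deg\lambda+2a(\omega^\vee)$, which gives the second. $\square$

For an $F$-zip of width $m$ on a $k$-scheme $Y$, consider the hypothesis:

**(P)** There is a rational number $c\ge0$ with $mc<p$, such that $a(H)\le c\deg\lambda$ on every curve in $Y$.

**Corollary 2.3.** *Hypothesis* (P) *holds for every $F$-zip of width $m$ if $p>2m+1$. If $p$ is odd, it holds for every $F$-zip of width $1$ such that $\omega$ is the Hodge bundle of a semi-abelian scheme and $H/\omega\cong\omega^\vee$. In particular it holds on $\overline S$.*

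**Proof:** Take $c=p/(p-m-1)$ in the first case and $c=(p+1)/(p-1)\le2$ in the second. $\square$

**Remark 2.4.** 1) For $p>m+1$, Proposition 2.1 shows that $\lambda$ is nef. Results of this kind were obtained by means of Hasse invariants in [14] and [7].

2) On a Moret-Bailly pencil one has $\omega\cong\mathcal O(p)\oplus\mathcal O(-1)$. Hence $a(H)\ge p$ and $\deg\lambda=p-1$, which is incompatible with (P) when $p=2$.

## 3. Semiampleness at the boundary

This part is only needed when $\lambda$ is not ample.

**Definition 3.1.** Let $q:X\to B$ be a projective morphism of $k$-schemes of finite type. A vector bundle on $X$ is *$q$-finite* if, for every geometric fibre $X_b$, it becomes trivial on some finite locally free surjective cover of $(X_b)_{\rm red}$.

Duals and direct sums of $q$-finite bundles are $q$-finite.

**Proposition 3.2.** *Let $Y$ be a projective $k$-scheme with an $F$-zip satisfying* (P)*. Assume that $\lambda$ is semiample, and let $\pi:Y\to Y^*=\operatorname{Proj}\bigoplus_nH^0(Y,\lambda^n)$. Then $H$ and the $\operatorname{Fil}^i$ are $\pi$-finite.*

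**Proof:** Let $\Phi$ be a reduced geometric fibre of $\pi$, over an algebraically closed field $K$. It is connected and projective.

Let $\mathcal N$ be the category of vector bundles on $\Phi$ that are semistable of degree $0$ on every $K$-curve in $\Phi$. It is stable under $F^*$, by (3). A morphism in $\mathcal N$ has constant rank along every curve. Any two closed points of $\Phi$ are joined by a chain of curves, so the rank is constant on $\Phi$. Since $\Phi$ is reduced, the kernel and cokernel are vector bundles whose formation commutes with pull-back, and they lie in $\mathcal N$. Thus $\mathcal N$ is an abelian category whose objects have finite length.

On a curve in $\Phi$ we have $\deg\lambda=0$, hence $a(H)=0$ by (P). The degrees of the $\operatorname{Fil}^i$ are then at most $0$, and their sum is $0$, so they all vanish. By (1), so do those of the $D_i$. Both filtrations therefore lie in $\mathcal N$. The isomorphisms of the $F$-zip show that $F^*H$ and $H$ have the same Jordan–Hölder factors, with the same multiplicities.

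In particular $F^*H$ and $H$ have the same length. So $F^*$ sends each simple factor of $H$ to a simple object, and it permutes the finite set of isomorphism classes of these factors. Each factor $\mathcal E$ thus satisfies $F^{n*}\mathcal E\cong\mathcal E$ for some $n\ge1$. As in [20], the bases fixed by such an isomorphism form a finite étale cover on which $\mathcal E$ is trivial. After a finite étale cover, every $\operatorname{Fil}^i$ is therefore a successive extension of trivial bundles.

It remains to split these extensions one after another. For this it suffices to kill a given class $x\in H^1(\Phi',\mathcal O)$, where $\Phi'$ is proper over $K$, by a finite locally free cover. We argue as in [4]. The classes $x,Fx,F^2x,\dots$ are linearly dependent, so $x$ is killed by a monic additive polynomial $u:\mathbb G_a\to\mathbb G_a$ over $K$. Hence $x$ comes from an fppf torsor under the finite group scheme $\ker u$, and it vanishes on that torsor. $\square$

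We shall use the theorem of Cascini and Tanaka ([10], Theorem 1.1): *for a projective morphism of noetherian $\mathbb F_p$-schemes, a line bundle which is semiample on the fibre over every point of the base is relatively semiample.*

**Lemma 3.3.** *Let $\mathcal E$ be a $q$-finite bundle, and let $X'\to X$ be a flag bundle of $\mathcal E$ with tautological subbundles $U_i$. Then for $n_i\ge0$ and $n\in\mathbb Z$, the line bundle*
$$\mathcal L=(\det\mathcal E)^n\otimes\bigotimes_i(\det U_i)^{-n_i}$$
*is semiample relative to $B$.*

**Proof:** By the theorem just quoted, it suffices to treat the fibres. Semiampleness can be tested after a field extension. In characteristic $p$ it can also be tested on the reduced subscheme ([17], Lemma 1.4). So consider a reduced geometric fibre of $X'\to B$.

This fibre has a finite locally free cover of the form $\Phi'\times(\text{flag variety})$, on which $\mathcal L$ is generated by its sections. Given a closed point of the fibre, choose a section on the cover that vanishes at no point above it. Its norm is a section of a power of $\mathcal L$ that does not vanish at the given point. $\square$

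**Lemma 3.4.** *Let $X\to B$ be a morphism of projective $k$-schemes, and let $\lambda$ be an ample class on $B$. Let $\mathcal L$ be a line bundle on $X$ which is semiample (resp. ample) relative to $B$. If $\mathcal L-\varepsilon\lambda$ is nef for some $\varepsilon>0$, then $\mathcal L$ is semiample (resp. ample).*

**Proof:** Suppose first that $\mathcal L$ is relatively ample. Then $\mathcal L+t\lambda$ is ample for large $t$. The class $\mathcal L$ is a combination with positive coefficients of this class and of the nef class $\mathcal L-\varepsilon\lambda$, so it is ample.

In general, a power of $\mathcal L$ is the pull-back of a relatively ample line bundle under a surjective $B$-morphism $X\to X_1$ with $X_1$ projective. Nefness descends along this morphism, so the first case applies on $X_1$. $\square$

## 4. Affineness of the zip period map

**The theorem for $F$-zips.**

**Theorem 4.1.** *Let $Y$ be a projective $k$-scheme with an $F$-zip satisfying* (P)*.*

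(i) *If $\lambda$ is ample, then $\operatorname{Spl}$ is affine.*

(ii) *If $\lambda$ is semiample, then $\operatorname{Spl}$ is semi-affine, and $\deg\lambda=0$ on every curve in $\operatorname{Spl}$.*

(iii) *If $\lambda$ is semiample and $\mathcal E$ is a finite direct sum of copies of $H$ and $H^\vee$, then the total space of $\mathcal E$ over $\operatorname{Spl}$ is semi-affine.*

**Proof:** Put $\mathcal L=h\otimes\lambda^p$ and $\varepsilon=p-mc>0$. On every curve in $\mathbb F$ we have $\deg U^i\le a(H)\le c\deg\lambda$. Hence
$$\deg\mathcal L=p\deg\lambda-\sum_{i=1}^m\deg U^i\ \ge\ \varepsilon\deg\lambda.\tag{6}$$
Thus $\mathcal L-\varepsilon\lambda$ is nef.

(i) The bundle $\mathcal L$ is ample relative to $Y$, so it is ample by Lemma 3.4. By (2), $\operatorname{Spl}$ is the non-vanishing locus of a section of $\mathcal L$. It is therefore affine.

(ii) By Proposition 3.2 and Lemma 3.3, $\mathcal L$ is semiample relative to $Y^*$. By Lemma 3.4 it is semiample. Hence $\operatorname{Spl}=\mathbb F_s$ is semi-affine. On a curve in $\operatorname{Spl}$ the section $s$ trivializes $\mathcal L$, so (6) forces $\deg\lambda=0$.

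(iii) The morphism $q:\operatorname{Spl}\to\operatorname{Spec}\mathcal O(\operatorname{Spl})$ is projective, with connected geometric fibres. By (ii), each of these fibres maps to a single point of $Y^*$. Proposition 3.2 then shows that $H$, and hence $\mathcal E\oplus\mathcal O$, is $q$-finite.

By Lemma 3.3, the bundle $\mathcal O(1)$ on the bundle of lines in $\mathcal E\oplus\mathcal O$ is semiample relative to an affine scheme, hence semiample. The total space of $\mathcal E$ is the non-vanishing locus of a section of $\mathcal O(1)$, so it is semi-affine. $\square$

**The theorem for Shimura varieties.** We return to the notation of (S1)–(S3). Let
$$Z=\overline S\times_{G\text{-Zip}^\mu}G$$
be the $E$-torsor on $\overline S$ defined by $\overline\zeta$, and let $Z^\circ$ be its restriction to $S$.

**Theorem 4.2.** *Let $p$ be odd.*

(i) *If $S$ is proper, then $\zeta:S\to G\text{-}\mathrm{Zip}^\mu$ is affine. Equivalently, $Z$ is an affine scheme.*

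(ii) *In general, $\mathcal O(Z)$ is a $k$-algebra of finite type, and $\overline\zeta$ factors as*
$$\overline S\xrightarrow{\ \rho\ }S^\natural:=[E\backslash\operatorname{Spec}\mathcal O(Z)]\xrightarrow{\ \zeta^\natural\ }G\text{-}\mathrm{Zip}^\mu.$$
*Here $\zeta^\natural$ is affine of finite type, $\rho$ is proper and surjective, and $\rho|_S$ is an open immersion.*

**Proof:** Hypothesis (P) holds by Corollary 2.3.

(i) Here $\lambda$ is ample, so $\operatorname{Spl}$ is affine. Let $T$ be an affine scheme over $G\text{-Zip}^\mu$. The morphism $S\times_{G\text{-Zip}^\mu}T\to S\times T$ is affine, because the stack has affine diagonal. Apply Lemma 1.3 to the $F$-zip on $T$ attached to $V$.

(ii) Since $V$ is faithful, $I_P$ and $I_Q$ are closed in the scheme of isomorphisms $u:V\otimes\mathcal O\to H$. The map $u\mapsto(u,u^{-1})$ embeds that scheme as a closed subscheme of the total space of a sum of copies of $H$ and $H^\vee$. Hence $Z$ is closed in the total space over $\overline S$ of a bundle $\mathcal E$ as in Theorem 4.1(iii).

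A point of $I_Q$ carries a fixed subspace of $V\otimes k$ to $D$. It therefore carries a fixed complement of that subspace to a complement of $D$. This defines an $\overline S$-morphism $Z\to\operatorname{Spl}$. As $\operatorname{Spl}$ is separated over $\overline S$, the scheme $Z$ is also closed in the total space of $\mathcal E$ over $\operatorname{Spl}$. So $Z$ is semi-affine.

It follows that $\mathcal O(Z)$ is of finite type and that $Z\to\operatorname{Spec}\mathcal O(Z)$ is proper and surjective. Since $G$ is affine, $Z\to G$ factors $E$-equivariantly through $\operatorname{Spec}\mathcal O(Z)$. Dividing by $E$ gives $\rho$ and $\zeta^\natural$.

Finally, consider a non-constant curve in $Z$. It is non-constant in $\overline S$, because $Z\to\overline S$ is affine. It has $\deg\lambda=0$, by Theorem 4.1(ii). It is therefore contracted by $\pi$, and lies in the boundary. So no complete curve meets $Z^\circ$, and $Z^\circ\to\operatorname{Spec}\mathcal O(Z)$ is an open immersion. $\square$

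**Koecher's principle.** The contraction $\rho$ gives a geometric form of Koecher's principle (compare [12], V.1, and [19]).

**Proposition 4.3.** *Assume that $S^*\smallsetminus S$ has codimension at least $2$. Then the complement of $Z^\circ$ in $\operatorname{Spec}\mathcal O(Z)$ has codimension at least $2$, and $\mathcal O(Z^\circ)=\mathcal O(Z)$. In particular $S^\natural$ does not depend on the toroidal compactification.*

**Proof:** Every boundary divisor of $\overline S$ is contracted by $\pi$. So every closed point of the boundary lies on the image of a non-constant curve $C$ in a fibre of $\pi$. After replacing $C$ by a finite cover, we may assume by Proposition 3.2 that $H$ is trivial on $C$.

We claim that the $G$-zip is then constant on $C$. Its $G$-structure is a morphism from $C$ to the affine variety $\mathrm{GL}(V)/G$, hence is constant. The subbundles $\omega$ and $D$ have degree $0$ in a trivial bundle, so they are constant, and they determine $I_P$ and $I_Q$. The remaining isomorphism is a morphism from $C$ to a Levi subgroup, and is constant as well.

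Thus $Z$ is trivial over $C$, and every closed point of $Z\smallsetminus Z^\circ$ lies on a complete curve. The image of $Z\smallsetminus Z^\circ$ in $\operatorname{Spec}\mathcal O(Z)$ therefore has dimension at most $\dim Z-2$. As $Z$ is smooth, $\mathcal O(Z)$ is normal, and functions on $Z^\circ$ extend. $\square$

**Remark 4.4.** 1) The proof of Theorem 4.2(i) applies to any projective scheme $Y$ with a $G$-zip, for any reductive $G$ and any $\mu$. If some representation gives an $F$-zip of width $m$ with ample Griffiths bundle, and $p>2m+1$, then $Y\to G\text{-Zip}^\mu$ is affine. For minuscule $\mu$ the adjoint representation has width $2$, so the condition on $p$ becomes $p\ge7$, for exceptional groups as well.

2) If $S$ is proper, then $S=Z/E$ with $Z$ affine. Hence $H^i(S,\mathcal F)=H^i(E,\Gamma(Z,\mathcal F))$ for every quasi-coherent sheaf $\mathcal F$.

## 5. Applications

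Throughout this part $p$ is odd.

**Igusa varieties in families.** Let $A$ be an abelian scheme with a prime-to-$p$ polarization over a projective $k$-scheme $Y$, and assume that $\det\omega_A$ is ample. For example, $Y$ may be a proper Shimura variety of Hodge type. It may also be any complete subvariety of a Siegel variety, such as the locus of $p$-rank zero.

**Corollary 5.1.** *Let $1\le n\le\infty$. Let $\mathcal G$ be a truncated Barsotti–Tate group of level $n$ (a $p$-divisible group if $n=\infty$) over an affine $k$-scheme $T$. Then $\operatorname{Isom}_{Y\times T}(A[p^n],\mathcal G)$ is an affine scheme.*

**Proof:** This scheme is affine over $Y\times T$. The Dieudonné crystal of $\mathcal G[p]$, evaluated on $T$, is a vector bundle in which the image of Frobenius is a subbundle. For $A[p]$ the same construction gives $(H,D)$ (see [3] and [24], §7). We conclude by Corollary 2.3, Theorem 4.1(i) and Lemma 1.3. $\square$

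**Arithmetic jet spaces.** Let $\mathcal X$ be a smooth scheme over $W(k)$, with special fibre $X$. Buium [8] attaches to it a tower of $p$-adic formal schemes $J^r(\mathcal X)$, $r\ge0$, with affine transition maps. The special fibre $J^1(\mathcal X)_k\to X$ is a torsor under $F^*T_X$. Its local sections are the liftings of Frobenius modulo $p^2$.

Suppose that $\mathcal X$ carries an abelian scheme, with Kodaira–Spencer map
$$\mathrm{KS}:T_X\to\mathcal Hom(\omega,H/\omega).$$
The scheme $\operatorname{Spl}\to X$ is a torsor under $\mathcal Hom(H/D,D)\cong F^*\mathcal Hom(\omega,H/\omega)$. The following lemma is a form of the construction of Deligne and Illusie [11]; compare also [2].

**Lemma 5.2.** *There is a morphism of torsors $J^1(\mathcal X)_k\to\operatorname{Spl}$ which is equivariant for $F^*\mathrm{KS}$. If the abelian scheme is principally polarized, the complements of $D$ so obtained are Lagrangian.*

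**Proof:** Let $\varphi$ be a lifting of Frobenius on an affine open subset of the $p$-adic completion of $\mathcal X$. Locally, every lifting modulo $p^2$ comes from such a $\varphi$. Let $\widetilde\omega\subset\widetilde H$ be the Hodge filtration over this open subset. Crystalline cohomology provides maps
$$\mathsf F_\varphi:\varphi^*\widetilde H\to\widetilde H,\qquad\mathsf V_\varphi:\widetilde H\to\varphi^*\widetilde H,\qquad\mathsf V_\varphi\mathsf F_\varphi=p.$$
Modulo $p$, the first has kernel $F^*\omega$ and image $D$. The second has kernel $D$ and image $F^*\omega$.

So $\mathsf F_\varphi$ is divisible by $p$ on $\varphi^*\widetilde\omega$. Let $\sigma_\varphi:F^*\omega\to H$ be the reduction of $\mathsf F_\varphi/p$. It is a section of $\mathsf V:H\to F^*\omega$, so its image is a complement of $D$.

Let $\varphi'$ be another lifting, and write $\varphi'\equiv\varphi+p\delta\pmod{p^2}$ with $\delta\in F^*T_X$. The maps $\mathsf F_{\varphi'}$ and $\mathsf F_\varphi$ are related by the Taylor series of the Gauss–Manin connection. Since $p$ is odd, $p^j/j!\equiv0\pmod{p^2}$ for $j\ge2$. In local coordinates $t_i$ we therefore have
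$$\mathsf F_{\varphi'}(\varphi'^*x)\equiv\mathsf F_\varphi(\varphi^*x)+p\sum_i\delta(t_i)\,\mathsf F_\varphi(\varphi^*\nabla_{\partial/\partial t_i}x)\pmod{p^2}.$$
For $x\in\widetilde\omega$ this reads $\sigma_{\varphi'}-\sigma_\varphi=\mathsf F\circ(F^*\mathrm{KS})(\delta)$. Thus $\sigma_\varphi$ depends only on $\varphi$ modulo $p^2$, and $\varphi\mapsto\sigma_\varphi$ is equivariant.

Finally, $\langle\mathsf F_\varphi x,\mathsf F_\varphi y\rangle=p\langle x,y\rangle=0$ for $x,y\in\varphi^*\widetilde\omega$. So the image of $\sigma_\varphi$ is isotropic. $\square$

**Theorem 5.3.** (i) *Let $\mathcal S$ be the integral canonical model of a Shimura variety of Hodge type, and assume that it is proper. Then $J^r(\mathcal S)$ is an affine formal scheme for every $r\ge1$. The same holds for every smooth closed subscheme of $\mathcal S$.*

(ii) *Let $\mathcal S$ be the Siegel moduli scheme of genus $g\ge2$ and principal level $N\ge3$ prime to $p$. Then the ring of functions on $J^1(\mathcal S)_k$ is of finite type. The scheme $J^1(\mathcal S)_k$ is open in the spectrum of this ring, with complement of codimension at least $2$.*

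**Proof:** (i) By (S1), $\mathrm{KS}$ is the inclusion of a subbundle. This remains true on a smooth closed subscheme. The morphism of Lemma 5.2 is therefore a closed immersion, and its target is affine by Theorem 4.1(i). So the special fibre of $J^1$ is affine. Hence $J^1$ is affine, and so are all the $J^r$.

(ii) Here $\mathrm{KS}$ identifies $T_S$ with the symmetric homomorphisms. So Lemma 5.2 identifies $J^1(\mathcal S)_k$ with the scheme of Lagrangian complements of $D$ over $S$.

Let $\overline J$ be the same scheme over $\overline S$. It is smooth and closed in $\operatorname{Spl}$, hence semi-affine. It is affine over $\overline S$, so by Theorem 4.1(ii) its complete curves lie over the boundary. Thus $J^1(\mathcal S)_k$ is open in $\operatorname{Spec}\mathcal O(\overline J)$.

On the curves $C$ of the proof of Proposition 4.3, the bundle $H$, its pairing and $D$ are constant. So $\overline J$ is a product over $C$, and the boundary of $\overline J$ is covered by complete curves. We conclude as in that proof. $\square$

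**Remark 5.4.** Buium proved affineness for curves of genus at least $2$ [8]. Miller and Morrow [23] extend his method to higher dimension under an ampleness hypothesis on the cotangent bundle. In Theorem 5.3(i) the cotangent bundle of the special fibre need not even be nef, since that fibre may contain smooth rational curves.

**Vector-valued Siegel modular forms.** Let $S$ be the special fibre of the Siegel scheme of Theorem 5.3(ii). Let $\operatorname{Fl}\to\overline S$ be the bundle of complete flags of $\omega$, and let $Q_i$ be its tautological quotient of rank $i$. For integers $\kappa=(\kappa_1\ge\dots\ge\kappa_g)$, put
$$\mathcal L_\kappa=\lambda^{\kappa_g}\otimes\bigotimes_{i<g}(\det Q_i)^{\kappa_i-\kappa_{i+1}},\qquad M_\kappa=H^0(\operatorname{Fl},\mathcal L_\kappa).$$
Then $M_\kappa$ is the space of Siegel modular forms of weight $\kappa$ over $k$.

**Theorem 5.5.** *If $\kappa_1<p\kappa_g$, then $\mathcal L_\kappa$ is semiample. If $\Sigma$ is the monoid generated by finitely many such weights, then $\bigoplus_{\kappa\in\Sigma}M_\kappa$ is a $k$-algebra of finite type.*

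**Proof:** By Proposition 3.2 and Lemma 3.3, $\mathcal L_\kappa$ is semiample relative to $S^*$. On a curve in $\operatorname{Fl}$ we have $Q_i^\vee\subset\omega^\vee$, so Proposition 2.2 gives $\deg Q_i\ge-\deg\lambda/(p-1)$. Hence
$$\deg\mathcal L_\kappa\ge\Big(\kappa_g-\frac{\kappa_1-\kappa_g}{p-1}\Big)\deg\lambda=\frac{p\kappa_g-\kappa_1}{p-1}\deg\lambda.$$
Lemma 3.4 shows that $\mathcal L_\kappa$ is semiample.

By a theorem of Zariski, the multigraded section ring of finitely many semiample line bundles on a projective variety is of finite type ([16], Lemma 2.8). Apply this to generators of $\Sigma$. The resulting ring surjects onto $\bigoplus_{\kappa\in\Sigma}M_\kappa$. $\square$

**Remark 5.6.** 1) For example, the forms of weight $\operatorname{Sym}^j\otimes\det^n$ with $0\le j\le(p-2)n$ form a finitely generated ring in every genus.

2) Nefness and ampleness of automorphic line bundles modulo $p$ are studied in [7], [1] and [30]. What is added here is the absence of base points on the boundary.

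3) This phenomenon is special to characteristic $p$. Over $\mathbb C$, the constant Fourier coefficient of a form is fixed by an arithmetic subgroup of $\mathrm{SL}_g$, so it vanishes unless $\kappa$ is parallel. In genus $2$ over $\mathbb C$, Grundh used vanishing at the boundary to show that the ring of all vector-valued forms is not finitely generated ([13], Lemma 25.1). We make no claim about the ring of all weights modulo $p$.

## 6. The prime $2$

References: [3], [5].

In this part $p$ is arbitrary. Let $A$ be an abelian scheme of relative dimension $g$ over a projective $k$-scheme $Y$, with $\lambda=\det\omega_A$ ample. We replace subbundles of $H$ by lattices in the Dieudonné isocrystal.

**Lattices.** Over a perfect $Y$-scheme $T$, the crystalline cohomology of $A$ in degree one is a locally free $W(\mathcal O_T)$-module $M$ of rank $2g$. It has a Frobenius-semilinear endomorphism $\mathsf F$ such that
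$$pM\subset\mathsf FM\subset M,\qquad M/pM=H,\qquad\mathsf FM/pM=D.$$
A *lattice* is a finite locally free $W(\mathcal O_T)$-submodule $M'\subset M[1/p]$ with $M'[1/p]=M[1/p]$. The preimage of a subbundle of $p^{-1}M'/M'$ is again a lattice.

By Bhatt and Scholze ([5], Theorem 5.7), an inclusion of lattices $M'\subset M''$ has a determinant $\det(M''/M')\in\operatorname{Pic}(T)$. It is multiplicative in chains and compatible with pull-back. It is the usual determinant when $M''/M'$ is a vector bundle on $T$.

Suppose that $T$ is the perfection of a curve. Line bundles on $T$ have degrees in $\mathbb Z[1/p]$. Put $d(M',M'')=\deg\det(M''/M')$, and extend $d$ to all pairs of lattices by additivity. Then
$$d(\mathsf FM',\mathsf FM'')=p\,d(M',M''),\qquad d(pM',M')=d(pM,M)=\deg H=0.\tag{7}$$

**Lemma 6.1.** *On the perfection of a curve, every lattice $M'$ satisfies*
$$d(M,M')\le\frac{d(\mathsf FM,M)}{p-1}.$$

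**Proof:** As in part 2, there is an $a\ge0$ that bounds the degree of every vector bundle on $T$ with a generically injective map to $H$. We first show that
$$M\subset M''\subset p^{-t}M\quad\Longrightarrow\quad d(M,M'')\le ta.\tag{8}$$

Let $\eta$ be the generic point. Inclusions between lattices can be tested at $\eta$, because $W(\mathcal O_T)[1/p]\cap W(k(\eta))=W(\mathcal O_T)$. We construct lattices $M=M_0\subset\dots\subset M_t=M''$ with
$$M_{j,\eta}=M''_\eta\cap p^{-j}M_\eta.$$
Given $M_{j-1}$, the right-hand side defines a subspace of the generic fibre of $p^{-1}M_{j-1}/M_{j-1}$. Extend it to a subbundle, and let $M_j$ be the preimage of that subbundle.

Each $M_j/M_{j-1}$ is then a vector bundle. Multiplication by $p^j$ maps it to $M/pM=H$, injectively at $\eta$. So its degree is at most $a$, which proves (8).

Now put $e(M')=d(M,M')-d(\mathsf FM,M)/(p-1)$. By (7) and additivity, $e(\mathsf FM')=p\,e(M')$. Choose $r$ with $p^rM\subset M'\subset p^{-r}M$. Then $p^{r+n}M\subset\mathsf F^nM'\subset p^{-r}M$ for all $n\ge0$. By (7) and (8),
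$$p^ne(M')=e(\mathsf F^nM')\le(2r+n)a-\frac{d(\mathsf FM,M)}{p-1}.$$
Letting $n$ tend to infinity gives $e(M')\le0$. $\square$

**Theorem 6.2.** *For every prime $p$, the conclusion of Corollary 5.1 holds for $2\le n\le\infty$.*

**Proof:** The scheme of isomorphisms of level $n$ is affine over that of level $2$. So we may take $n=2$.

Let $Y_0$ be the perfection of $Y$. Let $Y_2\to Y_0$ classify the chains of lattices $M=M_0\subset M_1\subset M_2$ in which $M_i/M_{i-1}$ is a subbundle of rank $g$ of $p^{-1}M_{i-1}/M_{i-1}$. This is a tower of two perfected Grassmann bundles. It is therefore the perfection of a projective $k$-scheme, and the usual notions of nefness and ampleness apply to it.

Put $M_{-1}=\mathsf FM$ and $w_i=\det(M_i/M_{i-1})$ for $i=0,1,2$. By (1), $w_0=p\lambda$. By Lemma 6.1 and the inequality $p-1\ge1$, the three classes
$$w_0,\qquad w_0-w_1,\qquad w_0-w_1-w_2$$
are nef. For $N_1\gg N_2\gg0$ the class $N_1w_0-N_2w_1-w_2$ is ample, and it is a non-negative combination of these three classes. Hence their sum
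$$3w_0-2w_1-w_2=3(w_0-w_1)+(w_1-w_2)$$
is ample.

For $i=1,2$, let $s_i$ be the determinant of the map $M_i/M_{i-1}\to M_{i-1}/M_{i-2}$ given by multiplication by $p$. It is a section of $w_{i-1}-w_i$. So $s_1^3s_2$ is a section of an ample line bundle, and its non-vanishing locus $\Omega\subset Y_2$ is affine.

Let $I=\operatorname{Isom}_{Y\times T}(A[p^2],\mathcal G)$, and let $\operatorname{Spec}R$ be the perfection of $T$. The Dieudonné crystal of $\mathcal G$, evaluated on $W_2(R)$, is a finite projective $W_2(R)$-module $N$ [3]. The image of Frobenius in $N/pN$ is a direct summand. By lifting an idempotent, choose a direct summand $N'\subset N$ whose reduction is a complement of this image.

On the perfection $I^{\rm pf}$ we have $N\cong M/p^2M$, compatibly with Frobenius. The lattices
$$M_1=M+p^{-1}N',\qquad M_2=M+p^{-2}N'$$
are well defined there, and they give a point of $\Omega$. So the affine morphism $I^{\rm pf}\to Y_0\times\operatorname{Spec}R$ lifts to $\Omega\times\operatorname{Spec}R$. As in Lemma 1.3, it follows that $I^{\rm pf}$ is affine.

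Finally, $I^{\rm pf}$ is the limit of copies of the quasi-compact separated scheme $I$ along affine morphisms. Since this limit is affine, so is $I$. $\square$

## References

[1] T. Alexandre, *Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic*, Algebra Number Theory 19 (2025), 143–193; corrected version, arXiv:2202.06691.

[2] M. Barcau and A. Buium, *Siegel differential modular forms*, Int. Math. Res. Not. (2002), 1457–1503.

[3] P. Berthelot, L. Breen and W. Messing, Théorie de Dieudonné cristalline II, Lecture Notes in Math. 930, Springer, 1982.

[4] B. Bhatt, *Annihilating the cohomology of group schemes*, Algebra Number Theory 6 (2012), 1561–1577.

[5] B. Bhatt and P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017), 329–423.

[6] G. Boxer, *Torsion in the coherent cohomology of Shimura varieties and Galois representations*, thesis, Harvard University, 2015.

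[7] Y. Brunebarbe, W. Goldring, J.-S. Koskivirta and B. Stroh, *Ample automorphic bundles on zip-schemes*, preprint.

[8] A. Buium, *Geometry of $p$-jets*, Duke Math. J. 82 (1996), 349–367.

[9] A. Caraiani and P. Scholze, *On the generic part of the cohomology of non-compact unitary Shimura varieties*, Ann. of Math. 199 (2024), 483–590.

[10] P. Cascini and H. Tanaka, *Relative semi-ampleness in positive characteristic*, Proc. London Math. Soc. 121 (2020), 617–655.

[11] P. Deligne and L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987), 247–270.

[12] G. Faltings and C.-L. Chai, Degeneration of Abelian Varieties, Springer, 1990.

[13] G. van der Geer, *Siegel modular forms*, arXiv:math/0605346.

[14] W. Goldring, *The Griffiths bundle is generated by groups*, Math. Ann. 375 (2019), 1283–1305.

[15] W. Goldring and J.-S. Koskivirta, *Strata Hasse invariants, Hecke algebras and Galois representations*, Invent. Math. 217 (2019), 887–984.

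[16] Y. Hu and S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[17] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. 149 (1999), 253–286.

[18] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. 23 (2010), 967–1012.

[19] K.-W. Lan, *Higher Koecher's principle*, Math. Res. Lett. 23 (2016), 163–199.

[20] H. Lange and U. Stuhler, *Vektorbündel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe*, Math. Z. 156 (1977), 73–83.

[21] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004), 251–276.

[22] K. Madapusi Pera, *Toroidal compactifications of integral models of Shimura varieties of Hodge type*, Ann. Sci. Éc. Norm. Supér. 52 (2019), 393–514.

[23] L. E. Miller and J. S. Morrow, *Higher dimensional geometry of $p$-jets*, arXiv:2510.00336.

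[24] B. Moonen and T. Wedhorn, *Discrete invariants of varieties in positive characteristic*, Int. Math. Res. Not. (2004), 3855–3903.

[25] L. Moret-Bailly, *Familles de courbes et de variétés abéliennes sur $\mathbb P^1$, II. Exemples*, Astérisque 86 (1981), 125–140.

[26] F. Oort, *A stratification of a moduli space of abelian varieties*, in Moduli of Abelian Varieties, Progr. Math. 195, Birkhäuser, 2001, 345–416.

[27] R. Pink, T. Wedhorn and P. Ziegler, *$F$-zips with additional structure*, Pacific J. Math. 274 (2015), 183–236.

[28] D. Rössler, *On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II*, Algebra Number Theory 14 (2020), 1123–1173.

[29] P. Scholze, *On torsion in the cohomology of locally symmetric varieties*, Ann. of Math. 182 (2015), 945–1066.

[30] D. Yang, *Positivity of automorphic vector bundles on unitary Shimura varieties*, arXiv:2503.08119.

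[31] X. Yuan, *Positivity of Hodge bundles of abelian varieties over function fields*, Compositio Math. 157 (2021), 1964–2000.

[32] C. Zhang, *Ekedahl–Oort strata for good reductions of Shimura varieties of Hodge type*, Canad. J. Math. 70 (2018), 451–480.

[33] M. Zhang, *A PEL-type Igusa stack and the $p$-adic geometry of Shimura varieties*, arXiv:2309.05152.
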